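\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}

\begin{document}

\title{Conics through Every Point of a General Complete Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Beheshti and Kumar: if $X\subset\PP^n$ is a general complete intersection whose degrees have sum $d<n$, and $\dim X<\binom{n-d}{2}$, then the space of conics through every point of $X$ has the expected dimension. The proof treats lines and conics together and reduces to an elementary property of linear systems of quadrics. We also derive their theorem that the spaces of rational curves in $X$ are irreducible of the expected dimension when $d<\frac{2n}{3}$ and $n\geq 20$.
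\end{abstract}

\maketitle

\section{Introduction}

All varieties and stacks in this paper are defined over $\CC$. Let $X\subset\PP^n$ be a smooth complete intersection of multidegree $(d_1,\dots,d_m)$, and assume that $d:=d_1+\dots+d_m$ is less than $n$. The smooth rational curves of degree $e$ in $X$ form an open substack $R_e(X)$ of the Kontsevich space $\Mb_{0,0}(X,e)$, whose {\em expected dimension} is $e(n+1-d)+n-m-3$. One way to show that this is the actual dimension is to control every fiber of the evaluation morphism
$$ev:\Mb_{0,1}(X,e)\to X.$$
For hypersurfaces, the following is predicted.

\begin{conjecture}[Coskun--Harris--Starr \cite{cs}]
For a general hypersurface of degree $d<n$ in $\PP^n$ and any $e\geq1$, the morphism $ev$ is flat, with fibers of dimension $e(n+1-d)-2$.
\end{conjecture}

Harris, Roth, and Starr \cite{hrs} proved this for $e=1$, and for all $e$ when $d<\frac{n+1}{2}$. Beheshti and Kumar \cite{bk} reached $d<\frac{2n}{3}$ for large $n$, and included complete intersections, by analyzing conics. Riedl and Yang \cite{ry} then proved the conjecture for $d\leq n-2$, and Tseng \cite{tseng} obtained it for $d=n-1$ and $e$ in a bounded range. For further work on complete intersections, see \cite{chowdhury} and, for an approach through the circle method, \cite{bvy}.

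Our purpose is to give a simpler proof of the main theorem of \cite{bk}, namely the case $e=2$ of the following statement.

\begin{theorem}\label{main}
Let $X\subset\PP^n$ be a general complete intersection of multidegree $(d_1,\dots,d_m)$, with $d<n$ and
$$n-m<\binom{n-d}{2}.$$
Then for $e=1,2$, the morphism $ev:\Mb_{0,1}(X,e)\to X$ is flat of relative dimension $e(n+1-d)-2$.
\end{theorem}

We include a proof of the consequence for curves of all degrees.

\begin{theorem}\label{maincor}
Assume in addition that $d\leq\frac{2n+m+1}{3}$. Then for every $e\geq1$:
\begin{itemize}
\item[(a)] $ev:\Mb_{0,1}(X,e)\to X$ is flat of relative dimension $e(n+1-d)-2$.
\item[(b)] $\Mb_{0,0}(X,e)$ is an irreducible local complete intersection stack of the expected dimension, and $R_e(X)$ is dense in it.
\end{itemize}
\end{theorem}

If $d<\frac{2n}{3}$ and $n\geq20$, then $n-d\geq7$ and $n<3(n-d)\leq\binom{n-d}{2}$, so both hypotheses hold. The two theorems therefore contain Theorems 1.3, 1.4, 7.1 and 7.2 of \cite{bk}, together with the version of Theorem 1.3 stated there for complete intersections. They also cover the range $d<\frac{2n+m+1}{3}$ of the journal version of \cite{bk} once $\dim X\geq 22$. We do not recover the larger range of \cite{ry} for hypersurfaces, and we do not need or reprove the results of \cite{bk} on non-free lines.

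The proof in \cite{bk} works with complete families of smooth conics. It studies their tangent lines and planes, and produces sections with each order of vanishing by several different constructions. The proof in \cite{ry} applies bend-and-break to families of hypersurfaces, which forces one to control curves through singular points and curves inside singular loci. Both take the case of lines as a separate input. Our proof of Theorem \ref{main} uses no bend-and-break, no singular points, and no earlier theorem on lines. It consists of generic smoothness, an incidence count, and a lemma on quadratic forms, and it is the same for hypersurfaces and complete intersections.

Several ideas are borrowed. Fixing the point and bounding the codimension of the bad equations is the strategy of \cite[Section 2]{hrs}. The use of the tangent space to the bad locus is due to Beheshti and Kumar: our Lemma \ref{lift} is a coordinate form of \cite[Proposition 3.4]{bk}, and they too intersect this tangent space with small spaces of forms. The incidence count in Lemma \ref{projection} resembles \cite[Lemma 4.8]{bk}. The induction on $e$ in Section 6 follows \cite{hrs}. The simplification comes from projecting a family of parabolas onto {\em all} the parabolas through the origin of $\CC^{n-d}$, after which quadrics and the powers of one linear form supply every section that is needed.

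\section{Background and Summary}

\subsection{Preliminaries}

Put
$$N=n-m=\dim X,\qquad s=n-d,\qquad \delta(e)=e(s+1)-2.$$
The hypothesis of Theorem \ref{main} reads $N<\binom s2$. Since $1\leq s\leq N$, it implies $s\geq4$. The extra hypothesis of Theorem \ref{maincor} reads $N\leq\delta(3)$. Eliminating a linear equation changes neither $N$ nor $s$, so we assume that every $d_j\geq2$.

For $p\in X$, write $\M_e(p)=ev^{-1}(p)$, and let $\partial\M_e(p)$ be the closed locus of maps with reducible domain. We use four standard facts.

\smallskip
(A) {\em Dimension and flatness.} For $r=0,1$, the stack $\Mb_{0,r}(X,e)$ is the zero locus of a section of a vector bundle of rank $ed+m$ on $\Mb_{0,r}(\PP^n,e)$, which is smooth of dimension $(e+1)(n+1)+r-4$ (\cite{fp}, \cite[Lemma 4.5]{hrs}). So its components have dimension at least $N+\delta(e)+r-1$, and it is a local complete intersection if equality holds. In particular, every component of $\M_e(p)$ has dimension at least $\delta(e)$. If $\dim\M_e(p)\leq\delta(e)$ for all $p$, then $ev$ is a map from a Cohen--Macaulay stack to a smooth variety with fibers of the expected dimension, and is therefore flat \cite[Theorem 23.1]{matsumura}.

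\smallskip
(B) {\em The boundary} \cite{fp}. The locus $\partial\M_e(p)$ is locally defined by one equation. It is the union of closed sets $\Delta_1,\dots,\Delta_{e-1}$, where $\Delta_i$ is the image of the gluing map
$$\cC_i(p)\times_X\Mb_{0,1}(X,e-i)\to\M_e(p)$$
and $\cC_i(p)$ is the universal curve over $\M_i(p)$.

\smallskip
(C) {\em Bend-and-break} \cite[Lemma 5.1]{hrs}. A complete, non-constant, one-parameter family of genus $0$ stable maps to $\PP^n$, whose images all contain two fixed distinct points, has a member with reducible domain.

\smallskip
(D) {\em Free curves} \cite[II.1.7, II.3.10--3.11, II.7.5]{kollar}. For each $e$ there is a dense open subset of $X$ such that every $f:\PP^1\to X$ of degree $e$ meeting it is {\em free}, that is, $f^*T_X$ is globally generated. If all the components of a pointed stable map $(C,q,f)$ are free, then $H^1(C,f^*T_X(-q))=0$, and $\M_e(f(q))$ is smooth at $(C,q,f)$. Likewise, the scheme of morphisms $\PP^1\to X$ sending $0$ to $p$ is smooth at every free morphism.

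\smallskip
Only (A) and (B) enter the proof of Theorem \ref{main}. They have the following consequence.

\begin{lemma}\label{boundary}
Suppose that $\dim\M_i(q)\leq\delta(i)$ for all $i<e$ and all $q\in X$. Then $\dim\partial\M_e(p)\leq\delta(e)-1$, and every component of $\M_e(p)$ which meets $\partial\M_e(p)$ has dimension $\delta(e)$.
\end{lemma}

\begin{proof}
We have $\dim\Delta_i\leq\delta(i)+1+\delta(e-i)=\delta(e)-1$. A component which meets the boundary meets it in codimension at most one.
\end{proof}

\subsection{Outline of proof of Theorem \ref{main}}
Place $p$ at the origin of $\CC^n$, and consider the polynomial curves $x(t)=at$ or $x(t)=at+bt^2$ on which the equations $F$ of $X$ vanish. We show that the $F$ with too many such curves have codimension at least $\binom s2>\dim X$, so a general $X$ has no bad point.

If the codimension were smaller, the tangent space to the bad locus would give a large space of polynomials whose restrictions to $x(t)$ lie in the image of the differential of $x\mapsto F(x(t))$ (Section 3). Using a linear projection to $\CC^s$, we show that the differential is then surjective, which is absurd on a family of excess dimension (Section 4). Section 5 returns to stable maps.

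\section{Deformations of polynomial curves}

In Sections 3--5, $e$ is $1$ or $2$. We fix the following notation.

\begin{enumerate}
\item $\HH$ is the vector space of tuples $F=(F_1,\dots,F_m)$ of polynomials on $\CC^n$ with $\deg F_j\leq d_j$, and $V\subset\HH$ is the subspace, of codimension $m$, where $F(0)=0$.
\item $P_e\cong(\CC^n)^e$ is the space of curves $x(t)=a_1t+\dots+a_et^e$ in $\CC^n$.
\item $E_e$ is the space of $m$-tuples of polynomials in $t$ without constant term whose $j$-th entry has degree at most $ed_j$. Its dimension is $ed$.
\item For $F\in V$, the map $\Phi_F:P_e\to E_e$ sends $x$ to $F(x(t))$, and $Z_e(F)=\Phi_F^{-1}(0)$. The differential of $\Phi_F$ at $x$ is denoted by $D_x\Phi_F$.
\end{enumerate}

Every component of $Z_e(F)$ has dimension at least $en-ed=es$. It is stable under the $\CC^*$-action $x(t)\mapsto x(\lambda t)$, so it contains $0$. Thus $\dim Z_e(F)$ equals the local dimension at $0$, which is upper semicontinuous in $F$. We obtain open subsets $V_2\subset V_1\subset V_0$ of $V$ by setting
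\begin{align*}
V_0&=\{F\in V : D_0F:\CC^n\to\CC^m\text{ is surjective}\},\\
V_e&=\{F\in V_{e-1} : \dim Z_e(F)=es\}.
\end{align*}

\begin{lemma}\label{lift}
Let $B$ be an irreducible component of $V_{e-1}\setminus V_e$, of codimension $c$ in $V$. There are a point $F\in B$, a linear subspace $W\subset V$ of codimension $c$, and an irreducible closed subset $Z\subset Z_e(F)$ with $0\in Z$ and $\dim Z>es$, such that for general $x\in Z$,
$$G(x(t))\in\operatorname{im}D_x\Phi_F\quad\text{for all }G\in W.$$
\end{lemma}

\begin{proof}
All fibers of $\{(F,x)\in B\times P_e : F(x(t))=0\}$ over $B$ have dimension greater than $es$. So this set has an irreducible component $I$ which dominates $B$ and has dimension greater than $\dim B+es$. Give $I$ and $B$ their reduced structures. By generic smoothness, a dense open subset $I^\circ\subset I$ is smooth over the smooth locus of $B$.

Choose $F$ in the image of $I^\circ$. Let $W=T_FB$, and let $Z$ be a component of the fiber $I_F$ which meets $I^\circ$. Then $\dim Z>es$. The connected group $\CC^*$ preserves $I$, hence $Z$, so $0\in Z$. If $x\in Z$ and $(F,x)\in I^\circ$, every $G\in W$ lifts to a tangent vector $(G,y)$ to $I$ at $(F,x)$. Differentiating the equation $F(x(t))=0$ along this vector gives $G(x(t))+D_x\Phi_F(y)=0$.
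\end{proof}

\section{Lines and conics in affine space}

The main step is the following estimate.

\begin{proposition}\label{codim}
For $e=1,2$, every component of $V_{e-1}\setminus V_e$ has codimension at least $\binom s2$ in $V$.
\end{proposition}

Its proof needs two lemmas.

\begin{lemma}\label{projection}
Let $F\in V_{e-1}$, and let $Z\subset Z_e(F)$ be an irreducible closed subset with $0\in Z$ and $\dim Z>es$. For a general linear map $\pi:\CC^n\to\CC^s$, the morphism
$$\pi_*:Z\to(\CC^s)^e,\qquad x\mapsto(\pi a_1,\dots,\pi a_e),$$
is dominant.
\end{lemma}

\begin{proof}
The fiber $\pi_*^{-1}(0)$ is not empty, so it suffices to show that its dimension is at most $\dim Z-es$. Let $Z^{(r)}\subset Z$ be the locus where $a_1,\dots,a_e$ span a space of dimension $r$. For fixed $x\in Z^{(r)}$, the equation $\pi_*x=0$ imposes $rs$ independent linear conditions on $\pi$. Hence for general $\pi$, the set $Z^{(r)}\cap\pi_*^{-1}(0)$ is empty or has dimension at most $\dim Z^{(r)}-rs$. It remains to check that
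$$\dim Z^{(r)}-rs\leq\dim Z-es.$$
This is clear for $r=0$ and $r=e$, which leaves $e=2$, $r=1$. A point of $Z^{(1)}$ is then a curve $(\alpha t+\beta t^2)v$, where $F$ vanishes on the line $\CC v$. Since $F\in V_1$, these lines form a family of dimension $s-1$. So $\dim Z^{(1)}-s\leq1\leq\dim Z-2s$.
\end{proof}

\begin{lemma}\label{quadrics}
Let $U$ be a vector space of quadratic forms on $\CC^s$ with $\dim U>s$. For general $a,b\in\CC^s$, the polynomials $q(at)$ with $q\in U$ span $\langle t^2\rangle$, and the polynomials $q(at+bt^2)$ with $q\in U$ span $\langle t^2,t^3,t^4\rangle$.
\end{lemma}

\begin{proof}
The first claim is clear. The second is an open condition, so one pair $(a,b)$ suffices. Take independent forms $q_0,q'\in U$. The function $q'/q_0$ is not constant, so we can choose $a$ with $q_0(a)\neq0$ and $D_a(q'/q_0)\neq0$. Then $q_1=q_0(a)q'-q'(a)q_0$ satisfies $q_1(a)=0$ and $D_aq_1\neq0$. Since $\dim U>s$, some nonzero $q_2\in U$ has $D_aq_2=0$, and hence also $q_2(a)=0$. For general $b$ and $i=0,1,2$, the polynomial $q_i(a+bt)$ vanishes to order exactly $i$ at $t=0$. Multiplying by $t^2$ gives the claim.
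\end{proof}

\begin{proof}[Proof of Proposition \ref{codim}]
Suppose that some component has codimension $c<\binom s2$. Take $F,W,Z$ from Lemma \ref{lift} and $\pi$ from Lemma \ref{projection}. Let $\ell$ be the first coordinate of $\pi$, and let $\epsilon_1,\dots,\epsilon_m$ be the standard basis of $\CC^m$. For $1\leq j\leq m$ and $0\leq k\leq d_j-2$, set
$$U_{j,k}=\{\text{quadratic forms $q$ on $\CC^s$} : \ell^k\cdot(q\circ\pi)\,\epsilon_j\in W\}.$$
This is the preimage of $W$ under a linear map to $V$, so
$$\dim U_{j,k}\geq\binom{s+1}{2}-c>s.$$

Let $x\in Z$ be general. Since $\pi_*$ is dominant, $\ell(x(t))$ has degree exactly $e$, and Lemma \ref{quadrics} applies to the curve $\pi(x(t))$ for each of the finitely many spaces $U_{j,k}$. By Lemma \ref{lift}, the image of $D_x\Phi_F$ therefore contains
$$\ell(x(t))^k\,t^i\,\epsilon_j\qquad(0\leq k\leq d_j-2,\quad 2\leq i\leq2e).$$
These polynomials are divisible by $t^2$, and for fixed $j$ their degrees $ek+i$ take every value from $2$ to $ed_j$. So the image contains every element of $E_e$ which is divisible by $t^2$. Moreover, for $v\in\CC^n$,
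$$D_x\Phi_F(vt)\equiv D_0F(v)\,t\pmod{t^2},$$
and $D_0F$ is surjective. Thus $D_x\Phi_F$ is surjective, and $Z_e(F)$ is smooth of dimension $es$ at $x$. This contradicts $\dim Z>es$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Proposition \ref{codim}, the translates of elements of $V_0\setminus V_2$ by vectors in $\CC^n$ form a subset of $\HH$ of dimension at most
$$\dim V-\binom s2+n=\dim\HH+N-\binom s2<\dim\HH.$$
Apply this in each of the $n+1$ standard charts of $\PP^n$. As a general $X$ is smooth, we find that for {\em every} $p\in X$, the equations $F$ of $X$ in such a chart, translated so that $p$ is the origin, belong to $V_2$.

Fix $p$ and use the corresponding homogeneous coordinates $x_0,\dots,x_n$, so that $p=(1:0:\dots:0)$. Let $Q_e\subset(\CC^{n+1})^e$ be the scheme of curves
$$u(t)=(1,0,\dots,0)+u_1t+\dots+u_et^e$$
on which the homogeneous equations of $X$ vanish identically. It is defined by $ed$ equations. Every component is stable under $u(t)\mapsto u(\lambda t)$, so it contains the origin. The $e$ linear equations which say that $x_0(u(t))=1$ cut out $Z_e(F)$ in $Q_e$, and $\dim Z_e(F)=es$. Hence every component of $Q_e$ has dimension at most $es+e$. It follows that
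\begin{equation}\label{ci}
Q_e\text{ is a connected complete intersection of dimension }e(s+1).
\end{equation}

Let $Q_e^\circ\subset Q_e$ be the open subscheme where $u_e\neq0$ and the entries of $u(t)$ have no common root. This is the scheme of morphisms $\PP^1\to X$ of degree $e$ sending $0$ to $p$. Its quotient by the two-dimensional group $\operatorname{Aut}(\PP^1,0)$ is $\M_e(p)\setminus\partial\M_e(p)$, which therefore has dimension $e(s+1)-2=\delta(e)$. It is not empty: $Z_1(F)\neq\{0\}$ provides a line through $p$, and we may take covers of this line.

For $e=1$ the boundary is empty, so $\dim\M_1(p)=\delta(1)$ for all $p$. For $e=2$, Lemma \ref{boundary} now shows that the boundary has dimension less than $\delta(2)$, so $\dim\M_2(p)=\delta(2)$ for all $p$. Flatness follows from (A). \qed

\section{Dimension and irreducibility of $\Mb_{0,0}(X,e)$}

In this section $X$ is as in Theorem \ref{maincor}, and $e\geq1$ is arbitrary.

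\begin{proof}[Proof of Theorem \ref{maincor}(a)]
We first show that for $e\geq3$, every component $Y$ of $\M_e(p)$ meets the boundary. Suppose that $Y$ does not. Since $\dim Y\geq\delta(3)\geq N$, the universal curve over $Y$ is irreducible and proper of dimension greater than $\dim X$. So its fiber over some point $q\neq p$ of $X$ contains a complete curve. This curve gives a family of maps with irreducible domains through $p$ and $q$. The family is non-constant, because $p$ and $q$ have only finitely many preimages under each map. This contradicts (C).

By Theorem \ref{main}, Lemma \ref{boundary} and induction on $e$, we get $\dim\M_e(p)=\delta(e)$ for all $e$ and $p$. Now apply (A).
\end{proof}

For part (b) we use repeatedly the following elementary fact. If a flat morphism of finite type has an irreducible base, and irreducible fibers over a dense open subset of the base, then its source is irreducible.

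\begin{proposition}\label{irreducible}
For each $e\geq1$ and general $p\in X$, the stack $\M_e(p)$ is irreducible, and its general point is an embedding of $\PP^1$.
\end{proposition}

\begin{proof}
We argue by induction on $e$. Choose a dense open set $\Omega\subset X$ such that every map $\PP^1\to X$ of degree at most $e$ which meets $\Omega$ is free, and such that $\M_i(q)$ is irreducible for all $i<e$ and $q\in\Omega$. Let $p\in\Omega$. By Lemma \ref{boundary}, the maps with irreducible domain are dense in $\M_e(p)$.

We construct a chain of lines $C=l_1\cup\dots\cup l_e$ in $X$, starting from any line $l_1$ through $p$. Given $l_1,\dots,l_k$, choose $q\in l_k\cap\Omega$ different from $p$ and not on the earlier lines. The lines in $X$ through $q$ form a family of dimension $s-1\geq2$, so one of them, $l_{k+1}$, meets $l_1\cup\dots\cup l_k$ only at $q$. Every $l_k$ meets $\Omega$ and is therefore free. By (D), the pointed curve $(C,p)$ is a smooth point of $\M_e(p)$. Being an embedding is an open condition, so the second assertion of the proposition will follow from the first.

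Suppose that $e\leq2$. By (D), the scheme $Q_e^\circ$ of Section 5 is smooth. A point of $Q_e\setminus Q_e^\circ$ has the form $(1+\gamma t)u'(t)$ with $\gamma\in\CC$ and $u'\in Q_{e-1}$, where $Q_0$ is a point. So this complement has dimension at most $1+(e-1)(s+1)$, that is, codimension at least $s\geq2$. By \eqref{ci} and Serre's criterion, $Q_e$ is normal and connected, hence irreducible. Thus $\M_e(p)$ is irreducible.

Suppose that $e\geq3$, and let $1\leq i<e$. The universal curve $\cC_i(p)$ is flat over the irreducible stack $\M_i(p)$ with general fiber $\PP^1$, so it is irreducible. By part (a), the projection
$$\cC_i(p)\times_X\Mb_{0,1}(X,e-i)\to\cC_i(p)$$
is flat. Its fibers are irreducible over the preimage of $\Omega$, which is open and contains the marked section. Hence $\Delta_i$ is irreducible.

We showed in the proof of (a) that every component $Y$ of $\M_e(p)$ meets the boundary, and it does so in dimension at least $\delta(e)-1$. As the $\Delta_i$ are irreducible of dimension at most $\delta(e)-1$, the component $Y$ contains one of them. But each $\Delta_i$ contains $(C,p)$, as one sees by cutting $C$ at its $i$-th node. So all the components pass through one smooth point, and there is only one component.
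\end{proof}

\begin{proof}[Proof of Theorem \ref{maincor}(b)]
By part (a) and Proposition \ref{irreducible}, the stack $\Mb_{0,1}(X,e)$ is irreducible of dimension $N+\delta(e)$. It is the universal curve over $\Mb_{0,0}(X,e)$, which is therefore irreducible of dimension
$$N+\delta(e)-1=e(n+1-d)+n-m-3.$$
By (A), $\Mb_{0,0}(X,e)$ is a local complete intersection. The open substack $R_e(X)$ is not empty by Proposition \ref{irreducible}, so it is dense.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bk} R. Beheshti and N. Mohan Kumar, {\em Spaces of rational curves on complete intersections}, Compos. Math. 149 (2013), 1041--1060. Statement numbers refer to the January 2011 preprint, arXiv:1101.3797v1.

\bibitem{bvy} T. Browning, P. Vishe, and S. Yamagishi, {\em Rational curves on complete intersections and the circle method}, arXiv:2404.11123.

\bibitem{chowdhury} P. Chowdhury, {\em On the irreducibility of the spaces of genus-0 stable maps and quasimaps to complete intersections in projective space}, Ph.D. thesis, Stony Brook University, 2021.

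\bibitem{cs} I. Coskun and J. Starr, {\em Rational curves on smooth cubic hypersurfaces}, Int. Math. Res. Not. (2009), no. 24, 4626--4641.

\bibitem{fp} W. Fulton and R. Pandharipande, {\em Notes on stable maps and quantum cohomology}, in Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 45--96.

\bibitem{hrs} J. Harris, M. Roth, and J. Starr, {\em Rational curves on hypersurfaces of low degree}, J. Reine Angew. Math. 571 (2004), 73--106.

\bibitem{kollar} J. Koll\'ar, {\em Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem{matsumura} H. Matsumura, {\em Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{ry} E. Riedl and D. Yang, {\em Kontsevich spaces of rational curves on Fano hypersurfaces}, J. Reine Angew. Math. 748 (2019), 207--225.

\bibitem{tseng} D. Tseng, {\em A note on rational curves on general Fano hypersurfaces}, arXiv:1709.09740.

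\end{thebibliography}

\end{document}
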